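\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\title{Nonconvex Hamilton-Jacobi equations that do not homogenize:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ziliotto's theorem on the failure of stochastic homogenization for a nonconvex Hamilton-Jacobi equation. The proof also shows that his multiscale environment can be replaced by a random ranking of the rows and columns of $\Z^2$.
\end{abstract}

\section*{Introduction}

Let $u^\epsilon$ be the viscosity solution of
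\[
\left\{\begin{array}{ll}
\partial_t u^\epsilon+H(Du^\epsilon,\frac{x}{\epsilon},\omega)=0 & \text{in } \R^d\times(0,+\infty),\\
u^\epsilon(x,0,\omega)=0 & \text{in } \R^d,
\end{array}\right.
\]
where $H(p,x,\omega)$ is a stationary ergodic random Hamiltonian, Lipschitz and coercive in $p$. One asks whether $u^\epsilon$ has a limit as $\epsilon\to0$. The answer is positive in periodic media (Lions, Papanicolaou and Varadhan \cite{LPV}), for convex Hamiltonians (Souganidis \cite{S}, Rezakhanlou and Tarver \cite{RT}), and in dimension one (Armstrong, Tran and Yu \cite{ATY}, Gao \cite{G}).

Ziliotto \cite{Z} proved that it is negative in general. In his two-dimensional example, $u^\epsilon(0,1,\omega)$ almost surely has lower limit $1$ and upper limit $2$. Feldman and Souganidis \cite{FS} obtained nonconvergence for all coercive nonlinearities with a strict saddle point. Feldman, Fermanian and Ziliotto \cite{FFZ} treated the viscous case with a simplified, symmetric construction, and Jin \cite{J} recently used the medium of \cite{FS} to build a viscous quasiconvex example. All these environments consist of segments or rectangles of heavy-tailed lengths. In \cite{Z,FS,FFZ}, the solution is estimated by barriers that are checked region by region, with three, five and four regions per barrier respectively.

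This paper proves the theorem of \cite{Z}, with the same Hamiltonian, the same environment and the same limits. The argument is simpler in three respects.
\begin{itemize}
\item There is no case analysis. Each barrier is a classical solution of a one-dimensional equation plus a localizing term, and it is checked by one chain of inequalities.
\item The zero-one law is applied to a geometric quantity attached to the environment. It needs neither the Lipschitz estimate on the solution used in \cite{Z}, nor the Borel-Cantelli lemma for mixing events used in \cite{FS}.
\item Only one fact about the construction is used: a segment that crosses a square, and outranks the transverse segments meeting that square, is intact inside it. This leads to a second example, with no lengths and no scales, for which the probabilistic estimate is a symmetry argument.
\end{itemize}

The underlying mechanism is Ziliotto's: cheap horizontal segments, expensive vertical ones, a priority rule at intersections, and the passage from positive probability to probability one by ergodicity. The counting in his environment is also essentially his. The role of the saddle point was identified in \cite{FS}, and differentiable barriers appear in \cite{FFZ}. The localizing term is a form of the classical argument for finite speed of propagation \cite{CL}. Grids of horizontal and vertical streets with random levels were used by Heil \cite{H} for random walks in random environments.

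Section 1 describes the two environments and states the theorem, which is proved in Section 2. Section 3 compares their correlations.

\section{Construction of the examples}

\subsection{The weight function}

Distances are Euclidean. A \emph{green stick} is a set $I\times\{m\}$ and a \emph{red stick} is a set $\{m\}\times I$, where $m\in\Z$, and $I$ is either $\R$ or a compact interval with integer endpoints. Consider a countable family of sticks, each carrying a real number called its \emph{rank}. Let $S$ be the set of points $y$ with the following property:
\begin{quote}
$y$ lies on a red stick whose rank is strictly larger than the rank of every green stick at distance strictly less than $1$ from $y$.
\end{quote}
The \emph{weight function} is
\begin{equation}\label{weight}
c(x):=\max\big(1,\;2-\dist(x,S)\big).
\end{equation}
It is $1$-Lipschitz, with values in $[1,2]$. We write $c_\omega$ when the family is random, and we consider two models.

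\medskip\noindent
\textbf{The segment model} (Ziliotto \cite{Z}). Let $T_k:=4^k$. Independently for each color, each $k\ge1$ and each $z\in\Z^2$, the stick of that color with center $z$ and length $10T_k$ is present with probability $T_k^{-2}$. Its rank is $k$.

\medskip\noindent
\textbf{The line model.} All the lines $\R\times\{m\}$ and $\{m\}\times\R$, $m\in\Z$, are present. Their ranks are independent and uniform on $[0,1]$.

\medskip
In the segment model, \eqref{weight} is exactly the function built in three phases in \cite[Section 1.1]{Z}. Indeed, the first two phases produce a function $c^2$ with values in $\{0,1,2\}$. The value $2$ is assigned precisely at the points of $S$, and it is never erased, because only points with noninteger abscissa are reset to $0$. The third phase takes the maximum of $1$ and $\sup\{c^2(y)-|x-y| : c^2(y)>0\}$, and the points where $c^2=1$ do not affect this maximum.

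In both models, $c_\omega$ is a measurable function of the underlying variables, and this function commutes with the translations of $\Z^2$, which preserve the law of the variables. In the segment model, the variables form an i.i.d.\ field indexed by $z\in\Z^2$. In the line model, the translation by $(1,1)$ shifts the i.i.d.\ sequence of pairs (rank of row $m$, rank of column $m$). Shifts of i.i.d.\ families are ergodic, so in both cases the law of $c_\omega$ is $\Z^2$-stationary and ergodic.

\subsection{Main result}

The Hamiltonian of \cite{Z} is
\[
H(p,x,\omega):=\max_{a\in[-1,1]^2}\ \min_{b\in[-1,1]^2}\big\{-c_\omega(x)-10|a_1|-p\cdot(2a+b)\big\}.
\]
Optimizing each coordinate of $a$ and $b$ separately gives
\[
H(p,x,\omega)=h(p)-c_\omega(x),\qquad h(p):=|p_2|-|p_1|+2\max(|p_1|-5,0).
\]
The function $h$ is coercive, and it is $1$-Lipschitz in each coordinate. We will only use that
\begin{equation}\label{h}
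|h(p)-h(q)|\le\sqrt2\,|p-q|,\qquad h(0,s)=|s|\ \text{ and }\ h(s,0)=-|s|\ \text{ for } |s|\le1 .
\end{equation}
For $\epsilon>0$, let $u^\epsilon$ be the viscosity solution of
\begin{equation}\label{HJeps}
\left\{\begin{array}{ll}
\partial_t u^\epsilon+h(Du^\epsilon)=c_\omega(x/\epsilon) & \text{in } \R^2\times(0,+\infty),\\
u^\epsilon(x,0,\omega)=0 & \text{in } \R^2.
\end{array}\right.
\end{equation}

\begin{theorem}\label{main}
In the segment model and in the line model, $\P$-almost surely,
\[
\liminf_{\epsilon\to0}u^\epsilon(0,1,\omega)=1
\qquad\text{and}\qquad
\limsup_{\epsilon\to0}u^\epsilon(0,1,\omega)=2 .
\]
In particular, equation \eqref{HJeps} does not homogenize.
\end{theorem}

For the segment model, this is \cite[Theorem 1.1]{Z}.

We use the definition of viscosity solutions with $C^1$ test functions, and the following standard facts (see \cite{CL} and \cite[Chapter 1]{T}). When $h$ is Lipschitz and $c_\omega$ is bounded and Lipschitz, \eqref{HJeps} has a unique solution that is bounded and uniformly continuous on $\R^2\times[0,T]$ for every $T$. In this class, a subsolution that starts below a supersolution stays below it.

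\section{Proof of the theorem}

\subsection{A change of variables}

From now on $\omega$ is dropped from the notation. Let $u$ be the solution of \eqref{HJeps} for $\epsilon=1$. By uniqueness, $u^\epsilon(x,t)=\epsilon u(x/\epsilon,t/\epsilon)$, so we must find the lower and upper limits of $u(0,T)/T$ as $T\to+\infty$. Since $h(0)=0$ and $1\le c\le2$, the function $t$ is a subsolution and $2t$ is a supersolution. Hence
\begin{equation}\label{trivial}
t\le u(x,t)\le 2t .
\end{equation}

\subsection{Intuition of the proof}

This subsection is not used in the sequel. For small gradients, $h(p)=|p_2|-|p_1|$ describes a game with running cost $c$, in which the minimizer moves the state vertically and the maximizer moves it horizontally, both with speed at most $1$. A game of duration $n/2$ started at the origin stays in the square
\[
Q_n:=[-n,n]^2 .
\]
In the line model, look at the line of highest rank among those that meet $Q_n$. If it is green, then $c=1$ along it in $Q_n$, and the minimizer wants to reach it and stay on it. If it is red, then $c=2$ along it, and the maximizer wants to do the same. This line is uniformly distributed. As $n$ grows, it keeps being replaced, and from time to time it is so close to the origin, relative to $n$, that the time needed to reach it is negligible.

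\subsection{Crossings of a square}

For each integer $n\ge1$, define, with $\inf\emptyset=+\infty$,
\begin{align*}
g_n&:=\inf\big\{|m| : m\in\Z,\ c=1 \text{ on } [-n,n]\times\{m\}\big\},\\
r_n&:=\inf\big\{|m| : m\in\Z,\ c=2 \text{ on } \{m\}\times[-n,n]\big\}.
\end{align*}
Say that a stick \emph{dominates} $Q_n$ if it meets two opposite sides of $Q_n$ perpendicular to it, and its rank is strictly larger than the rank of every stick of the other color that meets $Q_n$.

\begin{lemma}\label{dominate}
Let $L$ be a stick that dominates $Q_n$. On $L\cap Q_n$, we have $c=1$ if $L$ is green, and $c=2$ if $L$ is red.
\end{lemma}

\begin{proof}
Let $x\in L\cap Q_n$. Since all endpoints are integers, a stick at distance less than $1$ from $x$ meets $Q_n$. If its color is not that of $L$, it therefore has a smaller rank than $L$. When $L$ is red, this says that $x\in S$. When $L$ is green and $|y-x|<1$, it says that every red stick through $y$ has a smaller rank than $L$, so that $y\notin S$. Hence $\dist(x,S)\ge1$.
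\end{proof}

\begin{lemma}\label{crossing}
In both models, $\displaystyle\liminf_{n\to+\infty} \frac{g_n}{n}=\liminf_{n\to+\infty} \frac{r_n}{n}=0$ almost surely.
\end{lemma}

\begin{proof}
We treat $g_n$. The proof for $r_n$ is the same with colors and coordinates exchanged, since Lemma \ref{dominate} and the laws of the sticks are symmetric.

Let $\gamma:=\liminf g_n/n\in[0,+\infty]$. For $z\in\Z^2$, we have
\[
g_n\big(c(\cdot+z)\big)\le g_{n+|z_1|}(c)+|z_2| .
\]
Thus no translation increases $\gamma$. As translations are invertible, $\gamma$ is invariant, and by ergodicity it is almost surely constant. Moreover,
\[
\P(\gamma\le\delta)\ \ge\ \P(g_n\le\delta n\text{ for infinitely many } n)\ \ge\ \limsup_{n\to+\infty}\P(g_n\le\delta n).
\]
It is therefore enough to show that the right-hand side is positive for every $\delta\in(0,1]$.

\medskip\noindent
\emph{Line model.} Among the $4n+2$ lines that meet $Q_n$, the one of highest rank is almost surely unique, and it dominates $Q_n$. By exchangeability, each line is equally likely to be this one. Lemma \ref{dominate} gives
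\[
\P(g_n\le\delta n)\ge\frac{2\lfloor\delta n\rfloor+1}{4n+2}\ \longrightarrow\ \frac\delta2 .
\]

\noindent
\emph{Segment model.} Take $n=T_k$. By Lemma \ref{dominate}, $g_n\le\delta n$ as soon as some green stick of rank $k$ has its center in $[0,\delta n]^2$, and no red stick of rank $j\ge k$ meets $Q_n$. These two events are independent. The first involves at least $\delta^2n^2$ possible centers. The second involves $(2n+1)(2n+10T_j+1)\le39\,nT_j$ possible centers for each $j\ge k$. Since $e^{-2s}\le1-s\le e^{-s}$ on $[0,1/2]$ and $\sum_{j\ge k}n/T_j=4/3$,
\[
\P(g_n\le\delta n)\ \ge\ \Big(1-(1-n^{-2})^{\delta^2n^2}\Big)\prod_{j\ge k}(1-T_j^{-2})^{39nT_j}
\ \ge\ \big(1-e^{-\delta^2}\big)\,e^{-104}.
\]
This bound does not depend on $k$.
\end{proof}

\subsection{Supersolutions and subsolutions}

The next lemma holds for every $1$-Lipschitz function $c:\R^2\to[1,2]$.

\begin{lemma}\label{barrier}
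Let $n\ge1$ and $m\in\Z$.
\begin{enumerate}
\item[(i)] If $c=1$ on $[-n,n]\times\{m\}$, then $u(0,n/2)\le n/2+|m|+3$.
\item[(ii)] If $c=2$ on $\{m\}\times[-n,n]$, then $u(0,n/2)\ge n-|m|-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define two nonnegative $C^1$ functions by
\[
\varphi(s):=\int_0^{|s-m|}\min(\tau,1)\,d\tau,
\qquad
\psi(x,t):=\exp\Big(\sqrt{1+|x|^2}+2t-n\Big).
\]
They satisfy
\[
|\varphi'(s)|=\min(|s-m|,1),\qquad \partial_t\psi=2\psi,\qquad |D\psi|\le\psi,\qquad \varphi(0)+\psi(0,n/2)\le|m|+3 .
\]
Let $K:=\{(x,t)\in\R^2\times[0,+\infty) : \psi(x,t)\le t\}$. We have $\psi>t$ when $t=0$, when $t$ is large, and when $|x|\ge n$ (as then $\psi\ge e^{2t}$). So $K$ is a compact subset of $\{|x|<n,\ t>0\}$.

\medskip
(i) It suffices to show that $u\le u_+:=t+\varphi(x_2)+\psi$. By \eqref{trivial}, $u-u_+\le t-\psi$, which is negative outside $K$. If $u-u_+$ were positive somewhere, it would thus have a global maximum at a point of $K$. At that point, \eqref{h} gives
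\[
\partial_tu_++h(Du_+)\ \ge\ 1+2\psi+|\varphi'(x_2)|-\sqrt2\,\psi\ >\ 1+\min(|x_2-m|,1)\ \ge\ c(x).
\]
The last inequality holds because $c(x_1,m)=1$, $c$ is $1$-Lipschitz and $c\le2$. This contradicts the fact that $u$ is a viscosity subsolution.

\medskip
(ii) It suffices to show that $u\ge u_-:=2t-\varphi(x_1)-\psi$. Again $u_--u\le t-\psi$. If $u-u_-$ were negative somewhere, it would have a global minimum at a point of $K$. At that point $c(m,x_2)=2$, and
\[
\partial_tu_-+h(Du_-)\ \le\ 2-2\psi-|\varphi'(x_1)|+\sqrt2\,\psi\ <\ 2-\min(|x_1-m|,1)\ \le\ c(x).
\]
This contradicts the fact that $u$ is a viscosity supersolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{barrier}, for every $n\ge1$,
\[
2-\frac{2r_n+6}{n}\ \le\ \frac{u(0,n/2)}{n/2}\ \le\ 1+\frac{2g_n+6}{n}.
\]
Lemma \ref{crossing} then shows that, almost surely, $\liminf_{T\to+\infty} u(0,T)/T\le1$ and $\limsup_{T\to+\infty} u(0,T)/T\ge2$. By \eqref{trivial}, both are equalities.
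\end{proof}

\section{Correlations in the two models}

The line model is the simpler of the two, but it is not mixing. At a lattice point, $c=2$ if the column has a higher rank than the row, and $c=1$ otherwise. Hence, for every integer $l\neq0$,
\[
\P\big(c(0,0)=c(l,0)=1\big)-\P\big(c(0,0)=1\big)\,\P\big(c(l,0)=1\big)=\frac13-\frac14=\frac1{12}.
\]
In the segment model, correlations between regions of bounded diameter decay polynomially with their distance \cite[Section 3.1]{Z}. Theorem \ref{main} shows that this decay is what the hierarchy of lengths provides: the failure of homogenization, with the extreme limits $1$ and $2$, already follows from the priority rule.

\end{document}
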